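\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{assumption}[1]{\begin{description}\item[#1]\itshape}{\end{description}}

\newcommand{\X}{\mathsf X}
\newcommand{\PP}{\mathsf P}
\newcommand{\Prob}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\Q}{\mathbf Q}
\newcommand{\CP}{\mathcal P}
\newcommand{\CD}{\mathcal D}
\newcommand{\CF}{\mathcal F}
\newcommand{\Lip}{\mathrm L}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[1]{\langle #1\rangle}

\begin{document}

\title{Hairer's Exponential Mixing Theorem\\Through Induction on Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study random dynamical systems in which one trajectory can be steered towards another by a change of the noise. We give a short proof of Hairer's theorem that such systems mix exponentially fast, under his original assumptions. The proof consists of two estimates on a likelihood ratio, a telescoping sum, and an induction on time. It involves no coupled chain, no stopping time and no renewal theorem.
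\end{abstract}

\tableofcontents

\section{Introduction}

Our subject is the speed at which a Markov chain
\begin{equation}\label{e:rds}
x_{n+1}=\Phi(x_n,\omega_n)
\end{equation}
on a Polish space forgets its initial condition. The $\omega_n$ are independent and identically distributed, and the case to keep in mind is a stochastic PDE with degenerate noise, observed at integer times. Transition probabilities from different points may then be mutually singular. It is often still possible to ``bind'' two trajectories, that is, to make them approach each other by changing the noise of one of them. The main theorem of Hairer's paper \cite[Thm~4.1]{H} states that a Lyapunov function and a sufficiently cheap binding imply exponential mixing in the dual Lipschitz norm. We give a simpler proof of that theorem.

Results of this kind are usually obtained in one of two ways. The first, which may be called the ``method of repeated trials'', is the one of Hairer and of Mattingly \cite{Mat}. One builds a coupling of two copies of \eqref{e:rds}, waits until the pair enters a level set of the Lyapunov function, tries to bind it forever, and starts again after each failure. This requires a lower bound on the probability of success, tail bounds on failure times and return times, and an argument that adds up a random number of these times. In \cite{H}, the last step uses an auxiliary Markov chain and a version of Kendall's theorem. The streamlined versions of Odasso \cite{O}, Shirikyan \cite{S} (see also \cite{KS}), and Kapica and \'Sl\k{e}czka \cite{KSl} use a sequence of stopping times and the strong Markov property. The same scheme underlies current work such as \cite{NP}.

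The second way, the ``contraction method'', is to find a distance that the dynamics contracts. It includes Kuksin's Kantorovich functionals \cite{K}, the proof of Harris' theorem by Hairer and Mattingly \cite{HM}, the weak Harris theorem \cite{HMS}, and the criteria of Butkovsky, Kulik and Scheutzow \cite{BKS}. These arguments are short, but they need a hypothesis that is absent from \cite{H}: from two nearby points, the cost of binding has to be small, and bounded in terms of their distance. Hairer only assumes that the cost is small for pairs that have already been bound for a long time. His assumptions do not even imply the Feller property (see Section~\ref{s:feller}).

We keep these assumptions and analyse a single trial. Whatever mass the trial loses is estimated by the statement we are proving, applied at an earlier time. Excursions out of the level set are handled by the same induction, one step at a time. We therefore need neither a coupling nor any estimate on return times, and we never bound from below the probability that Hairer's coupling succeeds. The proof of the theorem uses nothing beyond the inequalities of Markov and H\"older and dominated convergence.

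Several ingredients are borrowed. The splitting according to the first failure comes from \cite{Mat,H}, and the truncation in Proposition~\ref{p:cost} is adapted from the proof of \cite[Prop.~3.5]{H}. A long first block, which makes later failures negligible, and H\"older's inequality with a small exponent both appear in \cite{O}. The idea of bounding oscillations by a tuned Lyapunov weight, separately inside and outside a level set, is that of \cite{HM}. Renewal arguments for mixing rates are classical, see for example \cite{BFG}. Our contribution is to arrange these so that one induction replaces the whole sequence of trials.

\subsection{A toy model}

The mechanism is easiest to see when no Lyapunov function is needed. Let $\CP$ be the Markov operator of \eqref{e:rds}, and suppose that for all $x,y$ we can write
\[
\CP^n_x-\CP^n_y=\sigma_n+\sum_{m=1}^n\rho_m\CP^{n-m}\;.
\]
Here $\sigma_n$ is the part still bound at time $n$, and has dual Lipschitz norm $\|\sigma_n\|_\Lip\le Ce^{-\kappa n}$. The term $\rho_m$ is the part lost at time $m$. It is a difference of two positive measures of equal mass, at most $p_m$. Then $u_n=\sup_{x,y}\|\CP^n_x-\CP^n_y\|_\Lip$ satisfies
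\[
u_n\le Ce^{-\kappa n}+\sum_{m=1}^np_mu_{n-m}\;.
\]
If the $p_m$ decay exponentially and $\sum p_m<1$, there is $\gamma\in(0,\kappa]$ with $s=\sum p_me^{\gamma m}<1$. Induction gives $u_n\le Me^{-\gamma n}$ with $M=\max\{2,C/(1-s)\}$. The general case differs only by a small power of the Lyapunov function in the induction hypothesis.

Section~\ref{s:binding} sets up the binding. Section~\ref{s:ass} lists Hairer's assumptions and extracts two estimates from them. The theorem is stated and proved in Section~\ref{s:main}. Section~\ref{s:ex}, on which the proof does not depend, contains two examples concerning side statements of \cite{H}.

\section{The Binding Construction}\label{s:binding}

\subsection{Notations}

Let $(\X,d)$ be a Polish space, $(\Omega,\PP)$ a probability space, and $\Phi\colon\X\times\Omega\to\X$ a measurable map. We set $\CP f(x)=\int f(\Phi(x,\omega))\,\PP(d\omega)$, write $\mu\CP$ for the dual action on measures, and put $\CP^n_x=\delta_x\CP^n$. For a signed measure $\mu$, we write $\scal{g,\mu}=\int g\,d\mu$ and $\|\mu\|=|\mu|(\X)$. The Lipschitz norm and its dual are
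\[
\|g\|_\Lip=\sup_x|g(x)|+\sup_{x\ne y}\frac{|g(x)-g(y)|}{d(x,y)}\;,\qquad
\|\mu\|_\Lip=\sup_{\|g\|_\Lip\le1}\scal{g,\mu}\le\|\mu\|\;.
\]
As is implicit in \cite{H}, all maps and densities below are jointly measurable in their arguments.

\subsection{The bound pair}

A \emph{binding} is a family of bijections $\psi_{x\to y}\colon\Omega\to\Omega$, indexed by $(x,y)\in\X^2$, with measurable inverses $\psi_{x\leftarrow y}$. The image of $\PP$ under $\psi_{x\to y}$ is required to be equivalent to $\PP$, and its density is called $\CD_{x,y}$. We define
\[
T_{x,y}(\omega)=\bigl(\Phi(x,\psi_{x\leftarrow y}(\omega)),\Phi(y,\omega)\bigr)\;.
\]
We work throughout on $\Omega^\infty$, with probability $\Prob=\PP^\infty$, expectation $\E$, and filtration $\CF_n=\sigma(\omega_0,\dots,\omega_{n-1})$. Given $(x_0,y_0)=(x,y)$, set
\[
(x_{n+1},y_{n+1})=T_{x_n,y_n}(\omega_n)\;,\qquad D_n=\CD_{x_n,y_n}(\omega_n)\;,\qquad L_n=D_0\cdots D_{n-1}\;,
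\]
with $L_0=1$. The map $\psi_{x\leftarrow y}$ sends the measure $\CD_{x,y}\PP$ to $\PP$. Hence $\E(D_n\,|\,\CF_n)=1$, and the noises $\psi_{x_k\leftarrow y_k}(\omega_k)$, $k<n$, that drive the first component have joint law $\PP^n$ under $L_n\Prob$. Thus $L_n$ is the density denoted by $\CD^n_{x,y}$ in \cite{H}. For $f$ bounded or non-negative, we get
\begin{equation}\label{e:step}
\E\bigl(D_nf(x_{n+1})\,\big|\,\CF_n\bigr)=\CP f(x_n)\;,\qquad \E\bigl(f(y_{n+1})\,\big|\,\CF_n\bigr)=\CP f(y_n)\;,
\end{equation}
and by iteration
\begin{equation}\label{e:law}
\E\bigl(L_nf(x_k)\bigr)=\CP^kf(x)\;,\qquad \E f(y_k)=\CP^kf(y)\;,\qquad 0\le k\le n\;.
\end{equation}

Hairer's sub-probability kernel $\Q_{x,y}$ is the image of $(1\wedge\CD_{x,y})\PP$ under $T_{x,y}$. Composing it $n$ times gives a measure $\Q^n_{x,y}$ on paths of length $n$, namely the law of $(x_k,y_k)_{1\le k\le n}$ under $\prod_{k<n}(1\wedge D_k)\,\Prob$. In the limit,
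\begin{equation}\label{e:Q}
\Q^\infty_{x,y}\ \text{ is the law of }\ (x_k,y_k)_{k\ge1}\ \text{ under }\ \prod_{k\ge0}(1\wedge D_k)\,\Prob\;.
\end{equation}

\section{Assumptions on the Binding}\label{s:ass}

Assumptions \textbf{A1}--\textbf{A5} below are those of \cite[Sect.~3]{H}, with the same numbering.

\subsection{Lyapunov structure}

\begin{assumption}{A1}
There are $V\colon\X\to[0,\infty]$, $a\in(0,1)$ and $b>0$ with $\CP V\le aV+b$. Moreover, $\CP_x(V<\infty)=1$ for all $x$.
\end{assumption}

Write $\tilde V(x,y)=V(x)+V(y)$. We fix once and for all
\[
\lambda=\frac{1+a}2\;,\qquad K=\frac{2+4b}{1-a}\;.
\]
Since $1+2b=(\lambda-a)K$ and $aK+2b\le K$, we have
\begin{align}
1+\CP V(x)+\CP V(y)&\le\lambda\tilde V(x,y)&&\text{if }\tilde V(x,y)>K\;,\label{e:out}\\
\CP^mV(x)+\CP^mV(y)&\le K&&\text{if }\tilde V(x,y)\le K\text{ and }m\ge0\;.\label{e:in}
\end{align}

\begin{assumption}{A2}
There are $W\colon\X\times\Omega\to[0,\infty]$ and constants $c,C>0$, $\delta\ge1$ such that $\operatorname{ess\,inf}W(x,\cdot)=V(x)$, $\int W(x,\omega)\,\PP(d\omega)\le cV(x)$, and
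\begin{align*}
W_{x\to y}(\omega)&:=W(x,\omega)+W(y,\psi_{x\to y}(\omega))\le C\bigl(1+V(y)+W(x,\omega)\bigr)^\delta\;,\\
W_{x\leftarrow y}(\omega)&:=W(x,\psi_{x\leftarrow y}(\omega))+W(y,\omega)\le C\bigl(1+V(x)+W(y,\omega)\bigr)^\delta\;.
\end{align*}
\end{assumption}

\subsection{Binding property}

The next assumption says that the binding works, and the last two say that it is cheap.

\begin{assumption}{A3}
There is $\gamma_1>0$ and, for each $R>0$, a constant $C_R$ with the following property. If $\tilde V(x,y)\le R$ and $n\ge1$, the marginals of $x_n$ and $y_n$ under $\Q^\infty_{x,y}$ differ by at most $C_Re^{-\gamma_1n}$ in the norm $\|\cdot\|_\Lip$.
\end{assumption}

\begin{assumption}{A4}
For each $R>0$ there are $c_1,c_2>0$ with the following property. If $\tilde V(x,y)\le R$, there is an event $\Gamma\subset\Omega^\infty$ with $\Prob(\Gamma)>c_1$ and $\int_{\Gamma_n}L_n^{-2}\,d\PP^n<c_2$ for all $n\geq 0$, where $\Gamma_n$ is the projection of $\Gamma$ onto $\Omega^n$.
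\end{assumption}

Let $S^0_R(x,y)=\{(x,y)\}$, and let $S^{n+1}_R(x,y)$ consist of the points $T_{u,v}(\omega)$ with $(u,v)\in S^n_R(x,y)$ and $W_{u\leftarrow v}(\omega)\le R$. These are the sets $Q^n_R(x,y)$ of \cite{H}, parametrised by the noise of the second component.

\begin{assumption}{A5}
There are $C_2,\gamma_2,\zeta>0$ such that
\[
\int_{\{W_{u\leftarrow v}\le R\}}(1-\CD_{u,v})^2\,d\PP\le C_2e^{-\gamma_2n}(1+R)^\zeta
\]
whenever $R>0$, $\tilde V(x,y)\le R$, $(u,v)\in S^n_R(x,y)$ and $n>\zeta\ln(1+R)/\gamma_2$.
\end{assumption}

Assumptions \textbf{A2}, \textbf{A4} and \textbf{A5} enter only through the following estimates. The weight $1\wedge L_n$ is convenient because, by \eqref{e:law}, it makes \emph{both} components dominated by the true dynamics.

\begin{proposition}\label{p:cost}
There are $\eps>0$, $\kappa\in(0,\gamma_1]$ and $C_1>0$ such that, for $\tilde V(x,y)\le K$ and $n\ge0$,
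\[
\E(1\wedge L_n)\ge3\eps\;,\qquad \E\bigl((1\wedge L_n)(1-D_n)_+\bigr)\le C_1e^{-\kappa n}\;.
\]
\end{proposition}

\begin{proof}
Apply \textbf{A4} at level $K$ and fix $\eta\in(0,1]$ with $c_2\eta^2\le c_1/2$. Markov's inequality gives $\Prob(\Gamma\cap\{L_n<\eta\})\le c_1/2$, so that $\E(1\wedge L_n)\ge\eta c_1/2=:3\eps$.

For the second bound, let $w_k=W_{x_k\leftarrow y_k}(\omega_k)$. By \textbf{A2}, \eqref{e:law} and \eqref{e:in}, for $k\le n$,
\[
\E\bigl((1\wedge L_n)\,w_k^{1/\delta}\bigr)\le C^{1/\delta}\bigl(1+\CP^kV(x)+c\,\CP^kV(y)\bigr)\le C^{1/\delta}(1+K+cK)=:C'\;.
\]
Define $R$ by $1+R=e^{\gamma_2n/(2\zeta)}$. We may assume $R\ge K$, since this excludes only finitely many $n$ and the quantity to be bounded is at most $1$. Then $n>n/2=\zeta\ln(1+R)/\gamma_2$. If $w_k\le R$ for all $k<n$, then $(x_n,y_n)\in S^n_R(x,y)$. Conditioning on $\CF_n$ and using \textbf{A5}, we find that the event $G=\{w_0,\dots,w_n\le R\}$ satisfies
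\[
\E\bigl((1-D_n)^2\,\mathbf 1_G\bigr)\le C_2e^{-\gamma_2n/2}\;.
\]
The Cauchy--Schwarz inequality on $G$ and Markov's inequality on its complement now give
\[
\E\bigl((1\wedge L_n)(1-D_n)_+\bigr)\le C_2^{1/2}e^{-\gamma_2n/4}+C'(n+1)R^{-1/\delta}\;.
\]
The right-hand side decays exponentially in $n$.
\end{proof}

\section{An Exponential Mixing Result}\label{s:main}

\begin{theorem}[{Hairer \cite[Thm~4.1]{H}}]\label{t:main}
Under assumptions \textbf{A1}--\textbf{A5}, there are $C,\gamma>0$ such that
\[
\|\CP^n_x-\CP^n_y\|_\Lip\le C\bigl(1+\tilde V(x,y)\bigr)e^{-\gamma n}
\]
for all $x,y\in\X$ and $n\ge0$.
\end{theorem}

\begin{corollary}\label{c:main}
Under the same assumptions, there are a probability measure $\mu_*$ and a constant $C$ with $\|\CP^n_x-\mu_*\|_\Lip\le C(1+V(x))e^{-\gamma n}$ for all $x$ and $n$. No other probability measure is invariant, and $\mu_*$ is invariant if $\CP$ is Feller.
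\end{corollary}

\begin{proof}[Proof of the corollary]
We argue as in \cite{H}. Let $V(x)<\infty$. Integrating the theorem against $\CP^k_x(dy)$ and using \textbf{A1}, we get $\|\CP^n_x-\CP^{n+k}_x\|_\Lip\le C(1+V(x))e^{-\gamma n}$ uniformly in $k$. On the probability measures of a Polish space, $\|\cdot\|_\Lip$ defines a complete metric for weak convergence \cite[Sects.~11.3 and 11.5]{D}. So $\CP^n_x$ converges at the stated rate, and the theorem shows that its limit $\mu_*$ does not depend on $x$. An invariant probability measure $\mu$ is carried by $\{V<\infty\}$ by \textbf{A1}, hence $\mu=\mu\CP^n\to\mu_*$ by dominated convergence. If $\CP$ is Feller, then $\mu_*\CP=\lim\CP^{n+1}_x=\mu_*$.
\end{proof}

To prove the theorem, we first obtain the decomposition of the toy model on the level set $\{\tilde V\le K\}$.

\begin{lemma}\label{l:dec}
There are $N\ge1$, $C_0>0$ and an exponentially decaying sequence $(p_m)_{m\ge N}$ of positive numbers with $\sum p_m<1$, such that the following holds. If $\tilde V(x,y)\le K$ and $n>N$, then
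\begin{equation}\label{e:dec}
\CP^n_x-\CP^n_y=\sigma_n+\sum_{m=N}^n\rho_m\CP^{n-m}
\end{equation}
for signed measures satisfying $\|\sigma_n\|_\Lip\le C_0e^{-\kappa n}$ and
\begin{equation}\label{e:rho}
\rho_m(\X)=0\;,\qquad\|\rho_m\|\le2p_m\;,\qquad|\rho_m|\le\CP^m_x+\CP^m_y\;.
\end{equation}
\end{lemma}

\begin{proof}
Take $N\ge1$ with $\sum_{m\ge N}C_1e^{-\kappa m}\le\eps$. Set $p_N=1-2\eps$ and $p_{m+1}=C_1e^{-\kappa m}$ for $m\ge N$, so that $\sum p_m\le1-\eps$. For $m\ge N$, define $\CF_m$-measurable weights $h_m$ and measures $\sigma_m$ by
\[
h_N=(1\wedge L_N)\,\mathbf 1_{\{\tilde V(x_N,y_N)\le K/\eps\}}\;,\qquad h_{m+1}=h_m(1\wedge D_m)\;,\qquad
\sigma_m=\E\bigl(h_m(\delta_{x_m}-\delta_{y_m})\bigr)\;.
\]
Note that $0\le h_m\le1\wedge L_m$. By \eqref{e:law} and \eqref{e:in}, we have $\E\bigl((1\wedge L_N)\tilde V(x_N,y_N)\bigr)\le K$, so the indicator function removes a mass of at most $\eps$. Proposition~\ref{p:cost} therefore gives
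\begin{equation}\label{e:loss}
\E(1-h_N)\le p_N\;,\qquad\E(h_m-h_{m+1})=\E\bigl(h_m(1-D_m)_+\bigr)\le p_{m+1}\;.
\end{equation}

Put $\rho_N=\CP^N_x-\CP^N_y-\sigma_N$ and $\rho_{m+1}=\sigma_m\CP-\sigma_{m+1}$. The sum in \eqref{e:dec} then telescopes, which proves that identity. By \eqref{e:step} and \eqref{e:law},
\begin{align*}
\rho_N&=\E\bigl((L_N-h_N)\,\delta_{x_N}\bigr)-\E\bigl((1-h_N)\,\delta_{y_N}\bigr)\;,\\
\rho_{m+1}&=\E\bigl((h_mD_m-h_{m+1})\,\delta_{x_{m+1}}\bigr)-\E\bigl((h_m-h_{m+1})\,\delta_{y_{m+1}}\bigr)\;.
\end{align*}
In each line the two weights are non-negative and have the same expectation, which is bounded in \eqref{e:loss}. The first weight is at most $L_N$, respectively $L_{m+1}$, and the second is at most $1$. In view of \eqref{e:law}, this proves \eqref{e:rho}.

To bound $\sigma_n$, let $h_\infty=h_N\prod_{m\ge N}(1\wedge D_m)$. Replacing $h_n$ by $h_\infty$ changes $\sigma_n$ by at most $2\E(h_n-h_\infty)\le2\sum_{m>n}p_m$ in total variation. Conditionally on $\CF_N$, the path after time $N$, weighted by $\prod_{m\ge N}(1\wedge D_m)$, has law $\Q^\infty_{x_N,y_N}$ by \eqref{e:Q}. Since $\tilde V(x_N,y_N)\le K/\eps$ wherever $h_N\neq0$, assumption \textbf{A3} yields
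\[
\|\sigma_n\|_\Lip\le C_{K/\eps}\,e^{-\gamma_1(n-N)}+2\sum_{m>n}p_m\le C_0e^{-\kappa n}\;.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since the $p_m$ decay exponentially, the quantity
\[
s=(1+K)^\theta\sum_{m\ge N}\lambda^{-\theta m}p_m^{1-\theta}
\]
tends to $\sum p_m<1$ as $\theta\downarrow0$. Fix $\theta\in(0,1)$ with $s<1$ and $\lambda^\theta\ge e^{-\kappa}$, and set $M=\max\{2\lambda^{-\theta N},C_0/(1-s)\}$. Let $\|g\|_\Lip\le1$. We show by induction on $n$ that
\begin{equation}\label{e:ind}
|\CP^ng(x)-\CP^ng(y)|\le M\lambda^{\theta n}\bigl(1+\tilde V(x,y)\bigr)^\theta\qquad\text{for all }x,y\in\X\;.
\end{equation}
This implies the theorem, with $C=M$ and $e^{-\gamma}=\lambda^\theta$.

For $n\le N$, \eqref{e:ind} holds because its left-hand side is at most $2$. Let $n>N$ and assume it at all times $k<n$. Consider a signed measure $\rho\ne0$ with $\rho(\X)=0$ and $\|\rho\|\le2p\le2$. Its positive and negative parts have a common mass $q\le p$, and they are the marginals of $\rho^+\otimes\rho^-/q$, which also has mass $q$. Integrating the induction hypothesis against this measure and applying H\"older's inequality, we obtain
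\begin{equation}\label{e:holder}
|\scal{\CP^kg,\rho}|\le M\lambda^{\theta k}\,p^{1-\theta}\Bigl(1+\int V\,d|\rho|\Bigr)^\theta\;,\qquad k<n\;.
\end{equation}
This bound is trivially true for $\rho=0$ as well.

If $\tilde V(x,y)>K$, apply \eqref{e:holder} with $\rho=\CP_x-\CP_y$, $p=1$ and $k=n-1$. By \eqref{e:out},
\[
|\CP^ng(x)-\CP^ng(y)|\le M\lambda^{\theta(n-1)}\bigl(\lambda\tilde V(x,y)\bigr)^\theta\;,
\]
which gives \eqref{e:ind}.

If $\tilde V(x,y)\le K$, apply \eqref{e:holder} to each $\rho_m$ of Lemma~\ref{l:dec}, with $p=p_m$ and $k=n-m$. We have $\int V\,d|\rho_m|\le K$ by \eqref{e:rho} and \eqref{e:in}, so that
\begin{align*}
|\CP^ng(x)-\CP^ng(y)|&\le C_0e^{-\kappa n}+\sum_{m=N}^nM\lambda^{\theta(n-m)}p_m^{1-\theta}(1+K)^\theta\\
&\le(C_0+sM)\lambda^{\theta n}\le M\lambda^{\theta n}\;.
\end{align*}
This gives \eqref{e:ind} again and closes the induction.
\end{proof}

\section{Examples}\label{s:ex}

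Applications of Theorem~\ref{t:main} to stochastic PDEs can be found in \cite[Sects.~5 and 6]{H}. The two examples here explain the places where we departed from that paper. We refer to its version of September 2001.

\subsection{A mixing system without invariant measure}\label{s:feller}

Let $\X=[0,1]$, let $\Omega$ be a single point, and set $\Phi(x)=x/2$ for $x>0$ and $\Phi(0)=1$. With $V=W=1$ and the trivial binding, we have $\CD_{x,y}=1$ and $|x_n-y_n|\le2^{1-n}$, so \textbf{A1}--\textbf{A5} hold. All trajectories converge to $0$, but $\mu_*=\delta_0$ is not invariant. The existence statement of \cite[Cor.~4.3]{H} thus needs an extra hypothesis, such as the Feller property in Corollary~\ref{c:main}.

\subsection{Two ways of taking minima}

The last display of \cite[Sect.~2]{H} identifies $\|\Q^n_{x,y}\|$ with $\E(1\wedge L_n)$, and this is used there to bound $\|\Q^\infty_{x,y}\|$ from below. In general one only has $\|\Q^n_{x,y}\|\le\E(1\wedge L_n)$. Take $\Omega=[0,1]$ with Lebesgue measure, and a piecewise linear binding whose density equals $1/2$ on one half of $\Omega$ and $3/2$ on the other. Then $\|\Q^2_{x,y}\|=9/16$, whereas $\E(1\wedge L_2)=11/16$. Our proof does not use the identity.

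One might instead take that display as the definition, and read \textbf{A3} with the weight $1\wedge\lim L_n$ in place of the product in \eqref{e:Q}. (The limit exists because $L_n$ is a non-negative martingale.) The theorem holds under this reading too. In the proof of Lemma~\ref{l:dec}, take $h_m=1\wedge L_m$ for all $m\ge N$. Then $h_{m+1}$ lies between $h_m$ and $h_mD_m$. The two weights in $\rho_{m+1}$ may now change sign, but they still have the same expectation and are bounded in absolute value by $L_{m+1}$ and $1$. Their absolute values add up to $h_m|1-D_m|$, whose expectation is $2\E(h_m(1-D_m)_+)\le2p_{m+1}$. This gives \eqref{e:rho}, as well as $\E|h_n-h_\infty|\le2\sum_{m>n}p_m$ for $h_\infty=\lim h_m$. The bound on $\sigma_n$ follows by applying \textbf{A3} at $(x,y)$ itself, and the induction is unchanged.

\end{document}
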